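# Typical uniqueness for rough velocity fields: Baire category in Hölder spaces and regularization by a constant vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that uniqueness of trajectories is Baire generic in $L^q_tC^\alpha_x$ for every $\alpha\in(0,1)$, including among divergence-free fields. We also prove that, for every divergence-free $b\in L^2_tH^\beta_x$ with $\beta>1/2$, the continuity equation driven by $b+v$ is well-posed for almost every constant vector $v$. The exponent $1/2$ is sharp. Both proofs freeze the dynamics along the flow of the large scales and treat the next frequencies by a correction of Zvonkin type.

## 1. Introduction

### 1.1. Statement of the problem

We ask whether uniqueness is the rule or the exception for
$$\dot Y_t=u(t,Y_t),\qquad t\in[0,1],\tag{1.1}$$
and for the continuity equation
$$\partial_t\rho+\operatorname{div}(u\rho)=0,\tag{1.2}$$
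when $u$ has less than one derivative. This lies outside both the Cauchy–Lipschitz and the DiPerna–Lions theories [DL89, Amb08]. Uniqueness can indeed fail for divergence-free fields of any Hölder exponent $\alpha<1$ [DEIJ22].

Orlicz [Orl32] showed that uniqueness for (1.1) is Baire generic among continuous fields. Lions [Lio98] did the same for (1.2) among divergence-free $L^p$ fields. Both arguments use the density of smooth fields, which fails in $C^\alpha$. Colombo, Hess-Childs and Rowan [CHR26, Section 3] record Baire genericity in $C^\alpha_x$, $\alpha\in(0,1)$, as an open problem.

They study instead autonomous random fields that are sums of independent scales with finite range of dependence. For $\alpha>1/2$ they obtain uniqueness away from the zeros of the field. They deduce uniqueness for (1.2) when the field is divergence-free and its zero set is small.

We solve the category problem for time-dependent fields and all exponents. We then show that, above $1/2$, uniqueness for (1.2) needs no randomness at small scales: finitely many random parameters suffice.

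### 1.2. Notations, assumptions and main results

**Some notations.** We work on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge2$, with normalized Lebesgue measure, and lift curves to $\mathbb R^d$. The space $L^q_tC^\alpha_x$ consists of the measurable fields such that $t\mapsto\|b_t\|_{C^\alpha}$ is in $L^q(0,1)$. The letter $\mathfrak g$ denotes one of three classes: all fields, divergence-free fields, or divergence-free fields with zero mean.

A *generalized flow* of $u\in L^2_{t,x}$ is a finite measure on integral curves of $u$ whose time marginals are bounded by $C\,dx$. We say that $u$ satisfies **(U)** if, under every generalized flow, $Y$ is almost surely a function of $Y_0$. We use two facts from [Amb08].

- Every nonnegative bounded solution of (1.2) is the family of marginals of a generalized flow.
- For divergence-free $u$, property (U) is equivalent to uniqueness of bounded weak solutions of (1.2) for all bounded data. Signed solutions are covered by adding a constant.

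**Assumptions.**

**(S)** The columns $\sigma_1,\dots,\sigma_D$ of $\Sigma(x)$ are divergence-free trigonometric polynomials that span $\mathbb R^d$ at every point.

**(B$_\beta$)** The field $b$ is divergence-free and belongs to $L^2([0,1];H^\beta(\mathbb T^d))$, with $\beta>1/2$.

The main example of (S) is $\Sigma=\mathrm{Id}$. The fields $e_i\cos x_j$ and $e_i\sin x_j$, $i\ne j$, give an example with zero mean. After rescaling, we may assume $|\Sigma(x)|\le1$ for $|\mathrm{Im}\,x|\le1$.

**Main results.**

**Theorem 1 (Baire category).** *Let $\alpha\in(0,1)$ and $q\in[1,\infty]$. Among the fields of class $\mathfrak g$ in $L^q_tC^\alpha_x$, those with exactly one integral curve through each point $(t,x)$ form a dense $G_\delta$ set.*

**Theorem 2 (Regularization by a constant vector).** *Under (B$_\beta$) and (S), the field $b+\Sigma v$ satisfies (U) for almost every $v\in\mathbb R^D$.*

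*Consequently, let $E$ be a Banach space of divergence-free fields that is continuously embedded in $L^2_tH^\beta_x$ and contains the $\sigma_k$. Then the fields satisfying (U) form a dense $G_\delta$ subset of $E$, which is prevalent in the sense of [HSY92].*

**Theorem 3 (Sharpness).** *For $\alpha\in(0,1/2)$, there is a divergence-free $b\in L^\infty_tC^\alpha_x$ such that $b+v$ fails (U) for almost every $v\in\mathbb R^d$.*

### 1.3. Related discussions and perspectives

**Regularization by regular noise.** Our starting point is the work of Chaudru de Raynal, Honoré and Menozzi [CHM22], in which a differentiable noise restores strong uniqueness for Hölder drifts. They use the Zvonkin transform [Zvo74], expand around a Gaussian proxy frozen along the flow, and integrate by parts to avoid differentiating rough terms. We use these devices one frequency band at a time. A differentiable noise matters here because its derivative is a small perturbation of the velocity field.

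Fractional noise with Hurst index $H>1$ is treated in [Ger23, GG25] under the condition $\alpha>1-1/(2H)$. Taking $H$ close to $1$ in [GG25] already gives the density in Theorem 1 when $\alpha>1/2$ and the mean is unconstrained. Below $1/2$, the examples of Hess-Childs and Rowan [HR26] show that no law of bounded, spatially constant perturbations works for all fields. The new ingredient is a counterterm depending on $x$. Theorem 3 adapts the alternating shears of [HR26] to (1.2).

**Random fields.** Theorem 2 applies to any divergence-free random field in $L^2_tH^\beta_x$ whose components along $\sigma_1,\dots,\sigma_D$ have a density given the rest. Unlike [CHR26], it needs no independence of scales, finite range, continuity or condition on zeros. On the other hand, [CHR26] controls all trajectories of its fields away from their zeros, whereas (U) concerns generalized flows.

**Anomalous dissipation.** Suppose that $u$ is divergence-free and that both $u$ and its time reversal satisfy (U). This holds for the divergence-free fields of Theorem 1, and for almost every $v$ in Theorem 2. The time-one flow is then invertible and measure preserving, so $\|\rho_1\|_2=\|\rho_0\|_2$.

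The solutions $\rho^\kappa$ with diffusivity $\kappa$ and bounded datum $\rho_0$ converge weakly to $\rho$. Hence
$$\limsup_{\kappa\to0}\,2\kappa\int_0^1\|\nabla\rho^\kappa_t\|_2^2\,dt\le\|\rho_0\|_2^2-\|\rho_1\|_2^2=0.$$
In particular, the fields with anomalous dissipation of a bounded scalar are meagre among divergence-free fields of $L^\infty_tC^\alpha_x$, for every $\alpha\in(0,1)$.

**What is left open.** For *autonomous* Hölder fields, we only obtain genericity of (U), in the divergence-free case with $\alpha>1/2$. We do not treat $\beta=1/2$. Theorem 3 does not exclude prevalence below $1/2$ through other perturbations.

### 1.4. Proof of the main results

Theorem 1 rests on the following statement, proved in Section 2.

**Theorem 4.** *Let $b\in L^\infty_tC^\alpha_x$ be of class $\mathfrak g$ and let $\varepsilon>0$. There exist $P$ of class $\mathfrak g$ with $\|P\|_{L^\infty_tC^\alpha_x}\le\varepsilon$, and uniformly bi-Lipschitz homeomorphisms $\Phi_t$ of $\mathbb R^d$, such that each $t\mapsto\Phi_t(x)$ is an integral curve of $b+P$.*

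*Proof of Theorem 1.* Let $\omega(b)$ be the supremum of $\|Y-Y'\|_\infty$ over pairs of integral curves that meet at some time. By periodicity and the Arzelà–Ascoli theorem, $\omega$ is upper semicontinuous for convergence in $L^1_tC^0_x$. So $\{\omega=0\}$ is a $G_\delta$ set.

Since $L^\infty_tC^\alpha_x$ is dense in $L^q_tC^\alpha_x$, it remains to check that $\omega(b+P)=0$ in Theorem 4. Let $Y$ be an integral curve and set $\xi_t=\Phi_t^{-1}(Y_t)$. The integral curves $Y$ and $\Phi_\cdot(\xi_t)$ agree at time $t$, so
$$|\xi_{t'}-\xi_t|\le C|Y_{t'}-\Phi_{t'}(\xi_t)|\le C|t'-t|^{1+\alpha}.$$
Thus $\xi$ is constant. (This last argument is as in [Sha16].) ∎

For Theorem 2, fix $R>0$ and restrict to $v\in B_R$. For a small $\epsilon\in(0,1)$, put $\Lambda_n=2^{(1+\epsilon)^n}$. Let $b^n$ be the Fourier truncation of $b$ to $|k|\le\Lambda_n$, and set
$$f^n=b^n-b^{n-1},\qquad u^n_v=b^n+\Sigma v.$$
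The flow $\Phi^n_{s,t}(x,v)$ of $u_v^n$ preserves Lebesgue measure.

For a short interval $I=[s,s+h]$, let $m=m(h)$ be the largest integer with $\Lambda_{m+1}^{d+4}\le h^{-1/2}$. Then $\Lambda_m\ge h^{-c}$ for some $c>0$. The Cauchy–Schwarz inequality gives, for $n\in\{m,m+1\}$,
$$\int_I\sup_{|\mathrm{Im}\,x|\le4/\Lambda_n}\big(|u^n_v|+|\nabla u^n_v|+|f^n|\big)\,dt\le C\Lambda_{m+1}^{-3}.\tag{1.3}$$
The next statement is proved in Section 3.

**Theorem 5.** *Assume (B$_\beta$) and (S). There are $\epsilon,\delta>0$ with the following property. For every sufficiently short $I=[s,s+h]$, there is a Borel set $\mathcal B_I\subset\mathbb T^d\times B_R$ with*
$$|\mathcal B_I|\le C\Lambda_m^{-2\delta}\int_I\|b_t\|_{H^\beta}^2\,dt,$$
*such that for $(x,v)\notin\mathcal B_I$, $n\ge m$, $t\in I$ and $|y-x|\le1/(8\Lambda_n)$,*
$$|\Phi^{n+1}_{s,t}(x,v)-\Phi^n_{s,t}(x,v)|\le\Lambda_{n+1}^{-1-\delta},\tag{1.4}$$
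$$|\Phi^n_{s,t}(y,v)-\Phi^n_{s,t}(x,v)|\le(1+C\Lambda_m^{-\delta})\,|y-x|.\tag{1.5}$$

*Proof of Theorem 2.* The measures $|\mathcal B_I|$ are summable over the short dyadic intervals. Hence, for almost every $v\in B_R$, so are the measures of the sections $\mathcal B_I(v)$. Fix such a $v$ and a generalized flow $\Pi$ of $b+\Sigma v$.

For $\Pi$-almost every $Y$ we have $\dot Y\in L^2$. By Borel–Cantelli, we also have $Y_s\notin\mathcal B_I(v)$ for all sufficiently short dyadic $I=[s,s+h]$. For these $I$, the curves $X^{I,n}=\Ph i^n_{s,\cdot}(Y_s,v)$ converge to some $X^I$, with
$$\sup_I|X^I-X^{I,n}|\le2\Lambda_{n+1}^{-1-\delta},\qquad n\ge m.$$
Put $e(I)=\sup_I|Y-X^I|$. By (1.3), $e(I)\le1/(16\Lambda_{m(h)})$ for short $I$.

*Step 1: gluing two halves.* Let $I^-,I^+$ be the halves of $I$, and write $m=m(h/2)$ and $a=e(I^-)$. On $I^-$ we have $X^I=X^{I^-}$. Take $n\ge m$ with $a\le1/(16\Lambda_n)$. At the midpoint, $X^{I,n}$ is within $a+2\Lambda_{n+1}^{-1-\delta}\le1/(8\Lambda_n)$ of $Y$. Applying (1.5) on $I^+$ gives
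$$e(I)\le e(I^+)+(1+C\Lambda_m^{-\delta})a+C\Lambda_{n+1}^{-1-\delta}.$$
If $a=0$, let $n\to\infty$. Otherwise take the largest admissible $n$, for which $\Lambda_{n+1}^{-1}<16a$. In both cases
$$e(I)\le(1+Ch^{c\delta})\big(e(I^-)+e(I^+)\big).$$
These factors have a convergent product over dyadic scales. So $e(I)\le C\sum e(I')$, where the sum runs over the dyadic $I'\subset I$ of any fixed length $2^{-l}\le h$.

*Step 2: the finest scale.* Let $|I'|=2^{-l}$ and $m=m(2^{-l})$. By (1.3) and Grönwall's lemma,
$$\sup_{I'}|Y-X^{I',m}|\le C\int_{I'}|b-b^m|(r,Y_r)\,dr,$$
$$\sup_{I'}|X^{I',n}-X^{I',m}|\le C\int_{I'}|b^n-b^m|(r,X^{I',n}_r)\,dr.$$
The laws of $Y_r$ and $X_r^{I',n}$ have uniformly bounded densities. By Fatou's lemma, the $\Pi$-integral of $\sum_{I'}e(I')\mathbf 1_{\{Y_{\min I'}\notin\mathcal B_{I'}(v)\}}$ is at most $C\Lambda_m^{-\beta}$. This is summable in $l$.

Together with Step 1, this shows that almost every $Y$ equals $\lim_n\Phi^n_{s,\cdot}(Y_s,v)$ on all its sufficiently short dyadic intervals. Two curves with this property and the same initial point coincide. This proves (U).

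*Step 3: genericity.* Let $\tilde\omega(u)$ be the supremum of $\mathbb E\sup_t\operatorname{dist}(Y_t,Y'_t)$ over random pairs of integral curves of $u$ with uniform time marginals and $Y_0=Y_0'$.

If $\tilde\omega(u)=0$, then (U) holds. Indeed, if $\Pi$ has marginals $\rho\le C$, then $1-\rho/C$ also solves (1.2). So $\Pi/C$ is dominated by a generalized flow with uniform marginals, which we sample twice, independently given $Y_0$.

By Lemma 11 in Appendix A, the set of fields satisfying (U) is therefore $\bigcap_k\operatorname{int}\{\tilde\omega<1/k\}$. Density and prevalence follow from the first assertion. ∎

### 1.5. Strategy of the proof and primer

This subsection is heuristic. If $f$ has frequency $\lambda$, the function $\int_0^1f(r,x+rv)\,dr$ has size $\lambda^{-1/2}\|f\|_2$ in $L^2_{x,v}$. This is velocity averaging [GLPS88]. The component of $b$ at frequency $\lambda$ thus displaces a typical particle by $\lambda^{-\beta-1/2}$, which is less than a wavelength when $\beta>1/2$. Section 3 proves this along curved trajectories. For Newton's equation, averaging in the velocity was used in [CJ10] to treat $H^{3/4}$ forces.

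Below $1/2$, the displacement accumulates beyond a wavelength. It is caused, however, by the time average of that component along the flow, and a small noise makes this average much smaller than $\lambda^{-\alpha}$. We can therefore *subtract* it at a small cost in $C^\alpha$. What remains is removed by a change of variables close to the identity.

The analytic changes of variables and the excluded parameter sets are borrowed from KAM theory [Pös82]. The averaged fields of Section 3 come from [CG16]. They are measured in $p$-variation in [GG25], and used along trajectories of random fields in [CHR26].

## 2. Perturbation techniques: proof of Theorem 4

Take $\Sigma$ with zero mean in (S). Write $|w|_\rho$ for the supremum of $|w|$ over time and over $|\mathrm{Im}\,x|\le\rho$. For $\lambda$ dyadic, let $b_\lambda$ be the Littlewood–Paley blocks of $b$, extended by $0$ to negative times. Then
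$$|b_\lambda|_{2/\lambda}\le C\lambda^{-\alpha},\qquad|\nabla b_{<\lambda}|_{2/\lambda}\le C\lambda^{1-\alpha}.$$
Set $\vartheta=\alpha/20$ and
$$h=\lambda^{-1+4\vartheta},\qquad\tau=\lambda^{-1+2\vartheta},\qquad\kappa=h\lambda^{1-\alpha}=\lambda^{-16\vartheta},\qquad H=\frac{1-\vartheta}{1-2\vartheta}.$$

Let $W$ be a Brownian motion in $\mathbb R^D$ with filtration $(\mathcal F_t)$, and let $B_t=\int_0^t(t-r)^{H-1/2}dW_r$. Since $H>1$, the paths of $B$ are $C^1$. Choose $\varepsilon_1\le1$ so that $\|\Sigma v\|_{C^\alpha}\le\varepsilon/2$ whenever $|v|\le\varepsilon_1$. Then choose $\varepsilon_2>0$ so that
$$\Omega_0=\{\varepsilon_2\sup_{t\le1}|\dot B_t|\le\varepsilon_1\}$$
has probability at least $1/2$. Let $\nu_t$ be the projection of $\varepsilon_2\dot B_t$ on the ball of radius $\varepsilon_1$. The constants below do not depend on the large initial frequency $\lambda_0$.

### 2.1. The Zvonkin correctors

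Write $[V,w]=V\cdot\nabla w-w\cdot\nabla V$ and $\Theta_*w=(\nabla\Theta\,w)\circ\Theta^{-1}$. Let $e^{w}$ denote the time-one map of an autonomous field $w$.

Start from $V_{\lambda_0}=\Sigma\nu+b_{<\lambda_0}$. Given $V_\lambda$, with flow $\Phi^\lambda_{r,t}$, put $g_{r,t}=(\Phi^\lambda_{r,t})_*b_\lambda(r)$ and
$$w_\lambda(t)=\int_{t-h}^t\Big(1-\frac{t-r}h\Big)g_{r,t}\,dr,\qquad U_\lambda(t)=\frac1h\int_{t-h}^tg_{r,t}\,dr.$$
Since $\partial_tg+[V_\lambda,g]=0$, the corrector $w_\lambda$ solves
$$\partial_tw_\lambda+[V_\lambda,w_\lambda]=b_\lambda-U_\lambda,\qquad w_\lambda(0)=0.\tag{2.1}$$
Define $V_{2\lambda}=V_\lambda+b_\lambda+P_\lambda$, where
$$b_\lambda+P_\lambda=\int_0^1(e^{\theta w_\lambda})_*(b_\lambda-U_\lambda)\,d\theta.\tag{2.2}$$
All these fields are adapted.

**Lemma 6.** *For $\lambda_0$ large, for every realization and all $\lambda\ge\lambda_0$, the field $V_\lambda$ is of class $\mathfrak g$ and*
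$$\Phi^{2\lambda}_{0,t}=e^{w_\lambda(t)}\circ\Phi^\lambda_{0,t}.\tag{2.3}$$
*Moreover,*
$$|\nabla V_\lambda|_{2/\lambda}\le A\lambda^{1-\alpha},\qquad|w_\lambda|_{1.9/\lambda}\le C\kappa/\lambda,\qquad|U_\lambda|_{1.9/\lambda}\le C\lambda^{-\alpha},$$
$$|P_\lambda+U_\lambda|_{1.5/\lambda}\le C\kappa\lambda^{-\alpha},\qquad|\partial_tw_\lambda|_{1.7/\lambda}\le C,\qquad|\partial_tU_\lambda|_{1.7/\lambda}\le C\lambda.$$

*Proof.* Assume the first bound at frequency $\lambda$, with $A\kappa$ small. Compare a complex trajectory with the real trajectory issued from its real part. For $|t-r|\le h$, the map $\Phi^\lambda_{t,r}$ then sends the strip of width $1.9/\lambda$ into that of width $2/\lambda$, and
$$|\nabla\Phi^\lambda_{t,r}-\mathrm{Id}|\le2A\kappa.\tag{2.4}$$
Hence $|g_{r,t}|_{1.9/\lambda}\le C\lambda^{-\alpha}$, with $C$ independent of $A$. This gives the bounds on $w_\lambda$ and $U_\lambda$.

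Suppose that $\lambda|w|_{1.7/\lambda}$ and $\lambda|w'|_{1.7/\lambda}$ are small. Grönwall's lemma and Cauchy's estimates give, for $\theta\in[0,1]$,
$$|(e^{\theta w})_*F-(e^{\theta w'})_*F|_{1.5/\lambda}\le C\lambda\,|w-w'|_{1.7/\lambda}\,|F|_{1.7/\lambda}.\tag{2.5}$$
Taking $w'=0$ yields the bound on $P_\lambda+U_\lambda$.

It follows that $|\nabla(V_{2\lambda}-V_\lambda)|_{1/\lambda}\le C_0\lambda^{1-\alpha}$, with $C_0$ independent of $A$. The induction closes if $A\ge C_0/(2^{1-\alpha}-1)$ and $A$ is large enough for the first step. We fix such an $A$, and then $\lambda_0$.

Summing the increments gives $|V_\lambda|_{2/\lambda}\le C$. The bounds on the time derivatives follow from (2.1) and from
$$\partial_tU_\lambda+[V_\lambda,U_\lambda]=h^{-1}(g_{t,t}-g_{t-h,t}).$$

To prove (2.3), let $V^\theta$ be the velocity field of $t\mapsto e^{\theta w_\lambda(t)}\circ\Phi^\lambda_{0,t}$. Equality of the mixed derivatives in $t$ and $\theta$ reads $\partial_\theta V^\theta+[w_\lambda,V^\theta]=\partial_tw_\lambda$. By (2.1), the difference $Z=V^\theta-V_\lambda$ solves
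$$\partial_\theta Z+[w_\lambda,Z]=b_\lambda-U_\lambda,\qquad Z|_{\theta=0}=0.$$
Duhamel's formula and (2.2) give $V^1=V_{2\lambda}$.

Finally, let $\Theta$ preserve volume, with $\Theta-\mathrm{id}$ periodic, and let $F$ be divergence-free. Then $\Theta_*F$ is divergence-free and $\int\Theta_*F=\int\nabla\Theta\,F=\int F$. So the class $\mathfrak g$ is preserved. ∎

### 2.2. Gaussian proxy and associated controls

**Lemma 7.** *Let $t\le1$, $s=(t-h)_+$ and $x\in\mathbb T^d$. For every $k\ge2$,*
$$\big\|\mathbf 1_{\Omega_0}U_\lambda(t,\Phi^\lambda_{s,t}(x))\big\|_{L^k(\Omega)}\le C_k\lambda^{-\alpha-\vartheta}.$$

*Proof.* Put $X_r=\Phi^\lambda_{s,r}(x)$. By (2.4), up to an error $C\kappa\lambda^{-\alpha}$, we have to bound $h^{-1}\int_s^tb_\lambda(r,X_r)\,dr$.

*Freezing.* By Lemma 6, $|P_\mu|_0\le C\mu^{-\alpha}$ and $|\nabla P_\mu|_0\le C\mu^{1-\alpha}$. The fields $V_\lambda$ are therefore uniformly bounded in $L^\infty_tC^\alpha_x$, and
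$$X_r=x+\int_s^rV_\lambda(r',x)\,dr'+O(h^{1+\alpha}).$$
In the formula (2.2) for $P_\mu(r')$, $\mu<\lambda$, replace $w_\mu(r')$ and $U_\mu(r')$ by their values at time $s$. The result is $\mathcal F_s$-measurable. By (2.5) and Lemma 6, the error at real points is at most $C\min(\mu h,\mu^{-\alpha})$. These errors sum to at most $Ch^{\alpha/2}$.

Let $\hat B_r=\int_s^r(r-r')^{H-1/2}dW_{r'}$, so that $B_r-\hat B_r$ is $\mathcal F_s$-measurable. We have found an $\mathcal F_s$-measurable curve $\gamma$ such that, on $\Omega_0$,
$$|X_r-\tilde X_r|\le Ch^{1+\alpha/2},\qquad\tilde X_r:=\gamma_r+\varepsilon_2\Sigma(x)\hat B_r.$$
Replacing $X$ by the proxy $\tilde X$ costs $C\lambda^{1-\alpha}h^{1+\alpha/2}\le C\lambda^{-\alpha-\vartheta}$.

*Averaging along the proxy.* The interval $[s,s+\tau]$ contributes at most $C\lambda^{-\alpha}\tau/h$. Let $r\ge s+\tau$. Given $\mathcal F_{r-\tau}$, the variable $\tilde X_r$ is Gaussian with covariance at least $c\tau^{2H}$.

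The block $b_\lambda$ is a sum of first derivatives of functions bounded by $C\lambda^{-1-\alpha}$. Moving these derivatives onto the Gaussian density gives
$$m_r:=\mathbb E[b_\lambda(r,\tilde X_r)\mid\mathcal F_{r-\tau}],\qquad|m_r|\le C\lambda^{-1-\alpha}\tau^{-H}=C\lambda^{-\alpha-\vartheta}.$$
For fixed $\varrho\in[0,\tau)$, the variables $b_\lambda(r,\tilde X_r)-m_r$ at the times $r=s+\varrho+j\tau\le t$, $j\ge1$, are martingale differences. There are at most $h/\tau$ of them, each bounded by $C\lambda^{-\alpha}$. Burkholder's inequality and integration in $\varrho$ bound their contribution in $L^k$ by
$$C_k\lambda^{-\alpha}(\tau/h)^{1/2}=C_k\lambda^{-\alpha-\vartheta}.\qquad∎$$

### 2.3. Conclusion

The field $U_\lambda$ is $C\lambda$-Lipschitz in $(t,x)$, and $\Phi^\lambda_{s,t}$ is $2$-Lipschitz and onto. Apply Lemma 7, with $k$ large, on a grid of mesh $\lambda^{-3}$. This gives
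$$\mathbb P\big(\Omega_0\cap\{|U_\lambda|_0>\lambda^{-\alpha-\vartheta/2}\}\big)\le C/\lambda.$$
For $\lambda_0$ large, some realization in $\Omega_0$ avoids all these events. Fix it. Then $|P_\lambda|_0\le C\lambda^{-\alpha-\vartheta/2}$. Interpolating with $|\nabla P_\lambda|_0\le C\lambda^{1-\alpha}$ gives
$$\|P_\lambda\|_{L^\infty_tC^\alpha_x}\le C\lambda^{-\vartheta(1-\alpha)/2}.$$
So $P=\Sigma\nu+\sum_{\lambda\ge\lambda_0}P_\lambda$ has norm at most $\varepsilon$, provided $\lambda_0$ was taken large enough.

The fields $V_\lambda$ converge uniformly to $b+P$. We also have $\sum_\lambda(|w_\lambda|_0+|\nabla w_\lambda|_0)<\infty$. By (2.3), the maps $\Phi^\lambda_{0,t}$ converge uniformly, with uniform bi-Lipschitz bounds. Their limit is the required family $\Phi_t$. ∎

## 3. Estimates in variation norm: proof of Theorem 5

We may assume $\beta<1$. Since $\beta>1/2$, we can fix $p\in(1,2)$ and $0<\epsilon<\delta<1/4$ with
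$$(1+\epsilon)^2(1+2\delta)+\delta\le\beta+1-1/p.\tag{3.1}$$

### 3.1. Tubes around a freezing curve

For a path $w$ on $I=[s,s+h]$, let $[w]_p$ be its $p$-variation and set $\|w\|=|w_s|+[w]_p$. We use Young's inequality
$$\Big[\int a\,dA\Big]_p\le C\|a\|\,[A]_p,$$
which holds for paths in Banach spaces [LCL07, Chapter 1].

Let $G$ be a trigonometric polynomial in $x$ with integrable coefficients in time, and let $\Gamma$ be a curve. Consider the path
$$A_t=\int_s^tG(r,\Gamma_r+\cdot)\,dr$$
in the space of holomorphic functions on the ball $\{|y|\le\rho\}\subset\mathbb C^d$, with the supremum norm. We write $\langle G\rangle_{\Gamma,\rho}=[A]_p$.

**Lemma 8.** *Let $w:I\to\mathbb C^d$ be absolutely continuous, with $\|w\|\le\rho/4$. Then*

1. $\langle\nabla G\rangle_{\Gamma,\rho/2}\le C\rho^{-1}\langle G\rangle_{\Gamma,\rho}$;
2. $\langle G\rangle_{\Gamma+w,\rho/2}\le C\langle G\rangle_{\Gamma,\rho}$;
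3. $\big\|\int_s^\cdot\big(G(r,\Gamma_r+w_r)-G(r,\Gamma_r)\big)dr\big\|\le C\langle\nabla G\rangle_{\Gamma,\rho}\|w\|$.

*Proof.* Item 1 is Cauchy's estimate. For $|y|\le\rho/4$, let $T_y$ be translation by $y$, mapping functions on the ball of radius $\rho$ to functions on the ball of radius $\rho/2$. It has norm at most $1$ and is $C/\rho$-Lipschitz in $y$. Young's inequality for $\int T_{w_r}dA_r$ gives item 2. For item 3, write the integrand as $\int_0^1\nabla G(r,\Gamma_r+\theta w_r)\,d\theta\;w_r$, and use item 2 and Young's inequality. ∎

A real integral curve $\Gamma$ of $u^n_{v_0}$ on $I$, with $v_0\in B_R$, is called *$(n,\eta)$-tame* if
$$\langle\nabla u^n_{v_0}\rangle_{\Gamma,1/\Lambda_n}\le\eta\qquad\text{and}\qquad\operatorname{osc}_I\Gamma\le\eta.$$
Tameness passes to subintervals. From now on $n$ is large and $\eta\le\eta_0$, where $\eta_0$ is a small constant.

**Lemma 9.** *Let $\Gamma$ be $(n,\eta)$-tame. Let $(x,v)$ be complex, with*
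$$a:=|x-\Gamma_s|+h|v-v_0|\le1/(8\Lambda_n).$$
*Then $X=\Phi^n_{s,\cdot}(x,v)$ exists on $I$, and*
$$\|X-\Gamma\|\le(1+C\eta)a\le2a,\qquad\sup_I|\partial_xX-\mathrm{Id}|\le C(\eta+\Lambda_n^{-1}).$$

*Proof.* The difference $w=X-\Gamma$ satisfies
$$w_t=w_s+\int_s^t\Sigma(X_r)(v-v_0)\,dr+\int_s^t\big(u^n_{v_0}(r,\Gamma_r+w_r)-u^n_{v_0}(r,\Gamma_r)\big)\,dr.$$
As long as its norm on $[s,t]$ is at most $1/(4\Lambda_n)$, Lemma 8 gives $\|w\|\le a+C\eta\|w\|$. That norm is continuous in $t$, so the bound holds on all of $I$.

By Lemma 8 again, $\int_s^\cdot\nabla u^n_v(r,X_r)\,dr$ has $p$-variation at most $C(\eta+\Lambda_n^{-1})$. Young's inequality for the linearized equation gives the last bound. ∎

### 3.2. Averaging along tame curves

Fix $n$ and write $\Lambda=\Lambda_n$. Let $\mathcal T_I$ be the set of $z=(x,v)\in\mathbb T^d\times B_R$ such that $X(z)=\Phi^n_{s,\cdot}(z)$ is $(n,\eta_0)$-tame on $I$.

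**Lemma 10.** *If $f$ has spatial spectrum in $\{\Lambda_{n+1}<|k|\le\Lambda_{n+2}\}$, then*
$$\int_{\mathcal T_I}\Big|\int_If(r,X_r(z))\,dr\Big|^2dz\le C\Lambda^{-1}\|f\|^2_{L^2(I\times\mathbb T^d)},\tag{3.2}$$
$$\int_{\mathcal T_I}\langle f\rangle^2_{X(z),4/\Lambda_{n+2}}\,dz\le C\Lambda^{2/p-2}\|f\|^2_{L^2(I\times\mathbb T^d)}.\tag{3.3}$$

*Proof.* For $\rho\le1/16$, let $\mathcal T_I(\rho)$ be the open $\rho$-neighbourhood of $\mathcal T_I$ for the norm $\Lambda|x|+(1\vee\Lambda h)|v|$. It lies in $\mathbb T^d\times B_{R+1}$. Let $I'=[s',s'+h']\subset I$. By Lemma 9, the measure-preserving map $(x,v)\mapsto(X_{s'},v)$ sends $\mathcal T_I(\rho)$ into $\mathcal T_{I'}(3\rho)$.

Let $Q_I(\rho)$ be the left side of (3.2), with $\mathcal T_I(\rho)$ in place of $\mathcal T_I$. Cauchy–Schwarz and measure preservation give
$$Q_I(\rho)\le Ch\|f\|^2_{L^2(I\times\mathbb T^d)}.\tag{3.4}$$
This suffices when $h\le1/\Lambda$.

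*Step 1: one change of time scale.* Let $h>1/\Lambda$ and $\rho\le1/48$. Cut $I$ into $K=\lceil\Lambda^{\epsilon/3}\rceil$ equal intervals $I_j$. We claim that
$$Q_I(\rho)\le3\sum_jQ_{I_j}(9\rho)+C_\rho\Lambda^{-1}\|f\|^2_{L^2(I\times\mathbb T^d)}.\tag{3.5}$$

Take a smooth $\chi$ with values in $[0,1]$, equal to $1$ on $\mathcal T_I(\rho)$ and supported in $\mathcal T_I(3\rho)$. We choose it so that its derivatives in the variables $\zeta=(\Lambda x,\Lambda hv)$ are bounded in terms of $\rho$. Expand
$$\int\chi\,\Big|\sum_j\int_{I_j}f(r,X_r)\,dr\Big|^2dz.$$
The terms with $|j-j'|\le1$ are bounded by the sum in (3.5). After a Fourier expansion of $f$, the other terms involve
$$\int\chi\,e^{i\varphi}\,dz,\qquad\varphi=k\cdot X_r-k'\cdot X_{r'},\qquad|r-r'|\ge h/K.$$
Put $\mu=\max(|k|,|k'|)/\Lambda\ge\Lambda^\epsilon$. By Lemma 9 and Cauchy's estimates, each $\zeta$-derivative of $\varphi$ of positive order is $O(\mu)$ on the support of $\chi$.

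We next bound the gradient of $\varphi$ from below. Let $J_r=\partial_xX_r$. Then
$$\partial_vX_r=J_rM_r,\qquad M_r=\int_s^rJ_t^{-1}\Sigma(X_t)\,dt.$$
With $a=J_r^{\mathsf T}k$ and $a'=J_{r'}^{\mathsf T}k'$, we have
$$\nabla_x\varphi=a-a',\qquad\nabla_v\varphi=M_r^{\mathsf T}(a-a')-(M_{r'}-M_r)^{\mathsf T}a'.$$
By Lemma 9 and tameness, $J_t^{-1}\Sigma(X_t)=\Sigma(x)+O(\eta_0+\Lambda^{-1})$. Assumption (S) then gives
$$|(M_{r'}-M_r)^{\mathsf T}a'|\ge c|r-r'||a'|,\qquad|M_r|\le Ch.$$
Exchanging the roles of $r$ and $r'$ as well, we obtain $|\nabla_\zeta\varphi|\ge c\mu/K$.

Integrating by parts $l$ times gives
$$\Big|\int\chi\,e^{i\varphi}\,dz\Big|\le C_{l,\rho}(K^2/\mu)^l\le C_{l,\rho}\Lambda^{-l\epsilon/3}.$$
Moreover $\big(\int_I\sum_k|\hat f(r,k)|\,dr\big)^2\le C\Lambda^{4d}\|f\|_{L^2(I\times\mathbb T^d)}^2$. Taking $l$ large proves (3.5).

*Step 2: proof of (3.2).* Let $k_0=\lceil3/\epsilon\rceil$ and start from $\rho=9^{-k_0}/48$. After at most $k_0$ applications of (3.5), the intervals have length at most $1/\Lambda$. We conclude with (3.4).

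*Step 3: proof of (3.3).* For $I'\subset I$, put
$$S_{I'}=\sup_{|y|\le4/\Lambda_{n+2}}\Big|\int_{I'}f(r,X_r+y)\,dr\Big|.$$
By holomorphy, $S_{I'}^2$ is at most $C$ times the average of the squared integral over the complex ball $|y|\le8/\Lambda_{n+2}$. For such $y$, the function $f(\cdot+y)$ has the same spectrum as $f$, and its $L^2$ norm is at most $e^8\|f\|_2$.

Let $\mathcal D_l$ be the partition of $I$ into $2^l$ equal intervals. Applying (3.2) and (3.4) on each of them gives
$$\int_{\mathcal T_I}\sum_{I'\in\mathcal D_l}S_{I'}^2\,dz\le C\min(\Lambda^{-1},2^{-l})\|f\|^2_{L^2(I\times\mathbb T^d)}.$$
Up to a countable set, any subinterval of $I$ is a disjoint union of at most two intervals from each $\mathcal D_l$. The Minkowski and Hölder inequalities therefore give
$$\langle f\rangle_{X,4/\Lambda_{n+2}}\le2\sum_{l\ge0}2^{l(1/p-1/2)}\Big(\sum_{I'\in\mathcal D_l}S_{I'}^2\Big)^{1/2}.$$
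Taking $L^2$ norms and summing in $l$ yields (3.3). ∎

### 3.3. Changing the freezing curve

Write $X^n=\Phi^n_{s,\cdot}(x,v)$ and $\eta=\Lambda_m^{-\delta}$. We take $h$ small, so that $m$ is large. Let $\mathcal B_I$ be the set of $(x,v)$ for which one of the conditions
$$\langle f^j\rangle_{X^{j-2},\,4/\Lambda_j}\le\Lambda_j^{-1-2\delta},\qquad j\ge m+2,\tag{H$_j$}$$
fails. By (1.3), the same bound with $j=m+1$ holds along every real curve.

**Claim.** *If (H$_j$) holds for all $m+2\le j\le n$, then $X^i$ is $(i,\eta)$-tame for $m\le i\le n$, and $\|X^i-X^{i-1}\|\le\Lambda_i^{-1-\delta}$ for $m<i\le n$.*

The case $n=m$ follows from (1.3). Assume the conclusion at rank $n$ and the hypothesis at rank $n+1$.

Since $\epsilon<\delta$, we have $\Lambda_n^{-1-\delta}\le1/\Lambda_{n+1}$. Lemma 8 thus allows us to change the freezing curve from $X^{n-1}$ to $X^n$:
$$\langle f^{n+1}\rangle_{X^n,\,2/\Lambda_{n+1}}\le C\Lambda_{n+1}^{-1-2\delta}.$$
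For $n=m$, this bound comes from (1.3) instead. The difference $w=X^{n+1}-X^n$ satisfies
$$w_t=\int_s^t\big(u^n_v(r,X^n_r+w_r)-u^n_v(r,X^n_r)\big)\,dr+\int_s^tf^{n+1}(r,X^n_r+w_r)\,dr.$$
As long as $\|w\|\le1/(4\Lambda_{n+1})$, Lemma 8 gives $\|w\|\le C\eta\|w\|+C\Lambda_{n+1}^{-1-2\delta}$. By continuity, $\|w\|\le\Lambda_{n+1}^{-1-\delta}$ on $I$.

For $m+2\le j\le n+1$, we now have
$$\|X^{n+1}-X^{j-2}\|\le2\Lambda_{j-1}^{-1-\delta}\le1/\Lambda_j.$$
Lemma 8 and (H$_j$) give $\langle\nabla f^j\rangle_{X^{n+1},1/\Lambda_j}\le C\Lambda_j^{-2\delta}$. Summing in $j$, and using (1.3) for $u_v^{m+1}$, we obtain
$$\langle\nabla u_v^{n+1}\rangle_{X^{n+1},1/\Lambda_{n+1}}\le C\Lambda_m^{-2\delta}\le\eta.$$
Also $\operatorname{osc}X^{n+1}\le C\Lambda_{m+1}^{-1-\delta}\le\eta$. This proves the claim.

Outside $\mathcal B_I$, the claim gives (1.4), and Lemma 9 gives (1.5).

It remains to estimate $|\mathcal B_I|$. If (H$_{n+2}$) is the first condition to fail, then $X^n$ is tame. We have $\|f^{n+2}_t\|_2\le C\Lambda_n^{-\beta}\|b_t\|_{H^\beta}$. So Chebyshev's inequality, (3.3) and (3.1) give
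$$|\mathcal B_I|\le C\sum_{n\ge m}\Lambda_{n+2}^{2+4\delta}\Lambda_n^{2/p-2-2\beta}\int_I\|b_t\|_{H^\beta}^2\,dt\le C\Lambda_m^{-2\delta}\int_I\|b_t\|_{H^\beta}^2\,dt.\qquad∎$$

## Appendix A. A stability lemma

**Lemma 11.** *Let $u_n\to u$ in $L^2_{t,x}$, where $u$ satisfies (U). Let $(Y^n,Y'^n)$ be random pairs of integral curves of $u_n$, with uniform time marginals, such that $\operatorname{dist}(Y^n_0,Y'^n_0)\to0$ in probability. Then $\sup_t\operatorname{dist}(Y^n_t,Y'^n_t)\to0$ in probability.*

*Proof.* The laws are tight, because $\mathbb E\int_0^1|\dot Y^n|^2=\|u_n\|_2^2$ and likewise for $Y'^n$. Let $(Y,Y')$ be a limit point. For every continuous field $F$,
$$\mathbb E\sup_t\Big|Y^n_t-Y^n_0-\int_0^tF(r,Y^n_r)\,dr\Big|\le\|u_n-F\|_{L^1}.$$
Let $n\to\infty$, and then $F\to u$ in $L^1$, using the uniform marginals. This shows that $Y$ is an integral curve of $u$, and the same holds for $Y'$. The sum of their laws is a generalized flow, and $Y_0=Y_0'$. Hence $Y=Y'$ by (U). ∎

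## Appendix B. Sharpness of the threshold: proof of Theorem 3

Fix $1<\gamma<1/(\alpha+1/2)$. For $k\ge k_0$, with $k_0$ large, set
$$M_k=2^{\lceil\gamma^k\rceil},\qquad\ell_k=2\pi/M_k,\qquad\tau_k=2^{-k-1}/M_k.$$
*Stage $k$* is the interval $[2^{-k-1},2^{-k})$, cut into $M_k$ steps of length $\tau_k$. Let $\{i_k,i_k'\}=\{1,2\}$ with $i_k\equiv k\pmod 2$. Take a smooth $\psi$ equal to $1$ on $[-2,2]$ and supported in $[-3,3]$.

On the $j$-th step of stage $k$, define
$$b(t,x)=\ell_k^\alpha\sum_{l\in\mathbb Z}\xi_{k,j,l}\,\psi(x_{i_k'}/\ell_k-l)\,e_{i_k}.$$
The $\xi_{k,j,l}$ are fair signs, $M_k$-periodic in $l$ and otherwise independent. Put $b=0$ at all other times. This field is divergence-free and bounded in $L^\infty_tC^\alpha_x$.

Fix $v$ and $x$. Let $Y,Y'$ be the integral curves of $b\,\mathbf 1_{\{t\ge2^{-n-1}\}}+v$ issued from $x$ and $x+10\ell_ne_{i'_n}$. Let $E_k$ be the event that their coordinates $i_k'$ are at distance at least $10\ell_k$, modulo $2\pi$, when stage $k$ begins. The event $E_n$ is certain.

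Condition on the earlier stages, and assume $E_k$ and $2^k\ge|v|$. During stage $k$, the coordinates $i_k'$ of both curves move with velocity $v_{i_k'}$. So the increment of $(Y-Y')_{i_k}$ is $\sum\xi_{k,j,l}c_{j,l}$, with known coefficients $c_{j,l}$.

In each step, one bump equals $1$ along $Y$ and $0$ along $Y'$. Its coefficient is $\ell_k^\alpha\tau_k$. Conditionally on the other signs, the increment is therefore a constant plus $\ell_k^\alpha\tau_k$ times a simple random walk of length $M_k$. The atoms of this walk have mass at most $CM_k^{-1/2}$, and the whole increment is smaller than $1$. Since $i_k=i'_{k-1}$,
$$\mathbb P(E_{k-1}^c\mid E_k)\le C\Big(1+\frac{\ell_{k-1}}{\ell_k^\alpha\tau_k}\Big)M_k^{-1/2}\le C2^k\ell_{k-1}\ell_k^{-\alpha-1/2}=:\varepsilon_k.$$
The choice of $\gamma$ makes $\sum_k\varepsilon_k$ finite. For large $k$ and all $n\ge k$, uniformly in $x$, we obtain
$$\mathbb P\Big(\sup_t\operatorname{dist}(Y_t,Y'_t)<10\ell_k\Big)\le\sum_{j>k}\varepsilon_j.$$

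Now take $x$ uniformly distributed. On the event that $b+v$ satisfies (U), Lemma 11 shows that $\sup_t\operatorname{dist}(Y_t,Y'_t)\to0$ in measure as $n\to\infty$. By Fatou's lemma, this event has probability at most $\sum_{j>k}\varepsilon_j$ for all large $k$, hence probability zero.

The set of fields satisfying (U) is Borel, by Step 3 in the proof of Theorem 2. Fubini's theorem gives a realization of the signs for which (U) fails for almost every $v$. ∎

## References

[Amb08] L. Ambrosio. Transport equation and Cauchy problem for non-smooth vector fields. *Lecture Notes in Math.* 1927, 1–41, 2008.

[CG16] R. Catellier and M. Gubinelli. Averaging along irregular curves and regularisation of ODEs. *Stochastic Process. Appl.* 126, 2323–2366, 2016.

[CHM22] P.-É. Chaudru de Raynal, I. Honoré and S. Menozzi. Strong regularization by Brownian noise propagating through a weak Hörmander structure. *Probab. Theory Related Fields* 184, 2022. arXiv:1810.12225.

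[CHR26] M. Colombo, E. Hess-Childs and K. Rowan. Effective Lagrangian regularity and the uniqueness threshold for random Hölder velocity fields. arXiv:2608.05931, 2026.

[CJ10] N. Champagnat and P.-E. Jabin. Well posedness in any dimension for Hamiltonian flows with non BV force terms. *Comm. Partial Differential Equations* 35, 2010.

[DEIJ22] T. Drivas, T. Elgindi, G. Iyer and I.-J. Jeong. Anomalous dissipation in passive scalar transport. *Arch. Ration. Mech. Anal.* 243, 2022.

[DL89] R. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. *Invent. Math.* 98, 511–547, 1989.

[Ger23] M. Gerencsér. Regularisation by regular noise. *Stoch. Partial Differ. Equ. Anal. Comput.* 11, 714–729, 2023.

[GG25] L. Galeati and M. Gerencsér. Solution theory of fractional SDEs in complete subcritical regimes. *Forum Math. Sigma* 13, 2025.

[GLPS88] F. Golse, P.-L. Lions, B. Perthame and R. Sentis. Regularity of the moments of the solution of a transport equation. *J. Funct. Anal.* 76, 110–125, 1988.

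[HR26] E. Hess-Childs and K. Rowan. Sharp pathwise nonuniqueness for additive SDEs. arXiv:2604.23883, 2026.

[HSY92] B. Hunt, T. Sauer and J. Yorke. Prevalence: a translation-invariant "almost every" on infinite-dimensional spaces. *Bull. Amer. Math. Soc.* 27, 217–238, 1992.

[LCL07] T. Lyons, M. Caruana and T. Lévy. *Differential equations driven by rough paths.* Lecture Notes in Math. 1908, 2007.

[Lio98] P.-L. Lions. Sur les équations différentielles ordinaires et les équations de transport. *C. R. Acad. Sci. Paris* 326, 833–838, 1998.

[Orl32] W. Orlicz. Zur Theorie der Differentialgleichung $y'=f(x,y)$. *Bull. Acad. Polon. Sci. Sér. A*, 221–228, 1932.

[Pös82] J. Pöschel. Integrability of Hamiltonian systems on Cantor sets. *Comm. Pure Appl. Math.* 35, 653–696, 1982.

[Sha16] A. V. Shaposhnikov. Some remarks on Davie's uniqueness theorem. *Proc. Edinb. Math. Soc.* 59, 1019–1035, 2016.

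[Zvo74] A. K. Zvonkin. A transformation of the phase space of a diffusion process that will remove the drift. *Mat. Sb.* 93(135), 129–149, 1974.
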